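# Three messages from two signals: a short proof of the 4/3 theorem for two-hop interference channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Issa, Fong and Avestimehr proved that the real two-hop interference channel with time-varying amplify-and-forward relays has 4/3 sum degrees of freedom for almost all channel gains. We give a short, self-contained proof. The converse is a single decoding argument: two noisy signals of length $n$ reveal three independent messages, of rates $R_1$, $R_2$ and $R_1$. It uses no classification of time slots, no ranks, and no comparison of interference entropies. The same argument gives the whole degrees-of-freedom region and covers arbitrary linear relays.

## 1. The theorem

Two sources communicate with two destinations through relays $u$ and $v$. Source $i$ encodes a uniform message $W_i$ of rate $R_i$ as a codeword $X_i\in\mathbb R^n$ with $\|X_i\|^2\le nP$. The messages are independent. The relays send $X_u,X_v\in\mathbb R^n$, and the received blocks are

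$$
\begin{aligned}
Y_u&=a_1X_1+a_2X_2+Z_u,\\
Y_v&=b_1X_1+b_2X_2+Z_v,\\
Y_i&=c_iX_u+e_iX_v+Z_i\qquad(i=1,2).
\end{aligned}
$$

The eight real gains are fixed and known to all nodes. The four noise vectors are $\mathcal N(0,I)$, independent of each other and of the messages. Destination $i$ decodes $W_i$ from $Y_i$.

Let $\mathcal U,\mathcal V\subset\mathbb R$ be finite. A *time-varying amplify-and-forward (AF) scheme on* $(\mathcal U,\mathcal V)$ has

$$
X_{u,k}=\mu_kY_{u,k-1},\qquad X_{v,k}=\lambda_kY_{v,k-1},
$$

with deterministic coefficients $\mu_k\in\mathcal U$, $\lambda_k\in\mathcal V$, and with $Y_{u,0}=Y_{v,0}=0$. Encoders and decoders are arbitrary. Each relay has energy at most $nP$. Since the relays forward Gaussian noise, this constraint is understood in expectation, as in the scheme of [1]. Our converse does not use it.

A rate pair is *achievable on* $(\mathcal U,\mathcal V)$ if a sequence of such schemes has error probability $\varepsilon_n\to0$. With logarithms to base 2, the sum degrees of freedom (DoF) is

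$$
\mathcal D=\sup_{\mathcal U,\mathcal V}\ \lim_{P\to\infty}\ \sup\left\{\frac{R_1+R_2}{\frac12\log P}:\ (R_1,R_2)\text{ is achievable on }(\mathcal U,\mathcal V)\right\}.
$$

The proof works whether this limit is read as an upper or a lower limit.

Put

$$
H_1=\begin{pmatrix}a_1&a_2\\ b_1&b_2\end{pmatrix},\qquad
H_2=\begin{pmatrix}c_1&e_1\\ c_2&e_2\end{pmatrix},\qquad
\Delta=\det\begin{pmatrix}c_1a_2&e_1b_2\\ c_2a_1&e_2b_1\end{pmatrix}.
$$

We assume:

> **(G)** The eight gains, $\det H_1$, $\det H_2$ and $\Delta$ are all nonzero.

Conditions (c-1)–(c-3) of [1] imply (G). It fails only on the zero set of a nonzero polynomial, so it holds for almost all gains.

**Theorem 1 (Issa, Fong and Avestimehr [1]).** *Under (G), $\mathcal D=4/3$.*

## 2. Previous proofs and what is new

With unrestricted relays the network has 2 DoF for almost all gains [3], so the difficulty is to exploit the linearity of the relays. I know of two proofs of Theorem 1.

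* **The original proof [1]** sorts the time slots into five states by the zero pattern of the end-to-end channel. It proves three sum-rate bounds in terms of the state counts. These need two different derivations, the third bound being symmetric to the second. Both derivations use a lemma on differences of differential entropies.
* **The journal version [2]** extends the theorem to relays that act linearly on blocks of fixed length, with coefficients from a fixed finite set. It observes a time-invariant linear relation between each direct link and the two cross links. It again proves three sum-rate bounds, now in terms of the ranks of the cross links.

Sun, Geng and Jafar [4] treat a related noiseless finite-field model with alternating connectivity. Their converse also combines three bounds that depend on state counts.

**The new contribution is the converse in Section 3.2.** It replaces the three bounds by one inequality,

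$$2R_1+R_2\le\log P+O(1),$$

and its mirror image. Neither mentions the relay schedule. The key step is to reveal a noisy copy of $X_1+sX_2$, for one constant $s$ that works for every choice of relay coefficients. This removes the states, the ranks and the entropy-difference lemma. What remains is two linear identities and one entropy estimate.

The following ingredients are not new. The linear relation (3) below is the observation of [2], and we reprove it. Reducing noise and revealing a linear combination of the inputs is a standard way to obtain a multiple-access bound [5]. Replicating a user is the method of [6, 7], and bounds on $2R_1+R_2$ go back to [8]. The achievability scheme is the three-slot scheme of [1] in convenient coordinates; its coding pattern also appears in [4, 9].

Besides the basic rules of entropy, we use three textbook facts [10]:

* Fano's inequality.
* If $Q\in\mathbb R^m$ has $\mathbb E\|Q\|^2\le mt$, then $h(Q)\le\frac m2\log(2\pi e t)$.
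* The real Gaussian channel with power $P$ and noise variance $\nu$ has capacity $\frac12\log(1+P/\nu)$.

## 3. Proof of Theorem 1

For matrices, $\|\cdot\|$ is the operator norm and $\preceq$ is the positive semidefinite order.

### 3.1 The end-to-end channel

Relay coefficients $(\mu,\lambda)$ give the gain $g_{ij}=c_ia_j\mu+e_ib_j\lambda$ from source $j$ to destination $i$. Since $\Delta\ne0$, the forms $g_{12}$ and $g_{21}$ are a basis for the linear forms in $(\mu,\lambda)$. So there are constants $p,q,r,s$, depending only on the channel gains, such that

$$
g_{11}=p\,g_{12}+q\,g_{21},\qquad g_{22}=r\,g_{12}+s\,g_{21}.\tag{1}
$$

Write $X_u=UY_u$ and $X_v=VY_v$, where $U_{k,k-1}=\mu_k$, $V_{k,k-1}=\lambda_k$, and all other entries are zero. Then

$$
Y_i=G_{i1}X_1+G_{i2}X_2+\tilde Z_i,\tag{2}
$$

where $G_{ij}=c_ia_jU+e_ib_jV$. The noise $\tilde Z_i=c_iUZ_u+e_iVZ_v+Z_i$ is centred Gaussian and independent of the messages. By (1),

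$$
G_{11}=pG_{12}+qG_{21},\qquad G_{22}=rG_{12}+sG_{21}.\tag{3}
$$

Let $M$ be the largest value of any $|g_{ij}|$ on $\mathcal U\times\mathcal V$. It does not depend on $n$ or $P$, and

$$
\|G_{ij}\|\le M,\qquad \operatorname{Cov}(\tilde Z_i)\succeq I.\tag{4}
$$

### 3.2 Converse

Fix $P$ and a sequence of schemes with rates $(R_1,R_2)$ and $\varepsilon_n\to0$.

**Less noise does not hurt.** If $Z$ is centred Gaussian, independent of the messages, and $\operatorname{Cov}(Z)\preceq I$, then

$$
H(W_i\mid G_{i1}X_1+G_{i2}X_2+Z)\le 1+nR_i\varepsilon_n=o(n).\tag{5}
$$

Indeed, add independent Gaussian noise of covariance $\operatorname{Cov}(\tilde Z_i)-\operatorname{Cov}(Z)$. The result has the same joint law with $W_i$ as $Y_i$ has, so Fano's inequality applies.

**Two signals.** Let $W_1'$ be a third independent uniform message, of rate $R_1$. Let $X_1'$ be its codeword under the encoder of source 1. Put $\sigma^2=1/(1+r^2+M^2)$, and let $N,N'\sim\mathcal N(0,\sigma^2I)$ be independent of each other and of the three messages. Define

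$$
\boxed{\,A=G_{11}X_1'+G_{12}X_2+N,\qquad B=X_1+sX_2+N'.\,}
$$

**Three messages.** An observer of $(A,B)$ can decode $W_1'$, $W_2$ and $W_1$ in turn. Each noise vector below has covariance at most $\sigma^2(1+r^2+M^2)I=I$, so (5) applies.

1. The signal $A$ has the form in (5) for destination 1 and the message pair $(W_1',W_2)$. Hence $H(W_1'\mid A,B)=o(n)$.

2. Given $W_1'$, the observer knows $S=A-G_{11}X_1'=G_{12}X_2+N$. By (3), it can form
$$rS+G_{21}B=G_{21}X_1+G_{22}X_2+(rN+G_{21}N').$$
Hence $H(W_2\mid A,B,W_1')=o(n)$.

3. Given $W_2$ as well, it can form
$$S+G_{11}(B-sX_2)=G_{11}X_1+G_{12}X_2+(N+G_{11}N').$$
Hence $H(W_1\mid A,B,W_1',W_2)=o(n)$.

**Counting.** The vector $(A,B)$ has $2n$ coordinates. Its noiseless part has energy at most $4M^2nP+2(1+s^2)nP=2nCP$, where $C=2M^2+1+s^2$. The chain rule and the maximum-entropy bound give

$$
\begin{aligned}
n(2R_1+R_2)&=I(W_1',W_2,W_1;A,B)+o(n)\\
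&=h(A,B)-h(N,N')+o(n)\\
&\le n\log(1+CP/\sigma^2)+o(n).
\end{aligned}
$$

Divide by $n$ and let $n\to\infty$. Exchanging the users replaces $(r,s)$ by $(q,p)$ and gives the mirror bound. Thus, for a constant $\kappa$ depending only on $M,p,q,r,s$,

$$
2R_1+R_2\le\log(1+\kappa P),\qquad R_1+2R_2\le\log(1+\kappa P).\tag{6}
$$

Adding these yields $R_1+R_2\le\frac23\log(1+\kappa P)$. Therefore $\mathcal D\le4/3$.

### 3.3 Achievability

Since $\Delta\ne0$, the relays can realize any pair of cross gains $(g_{12},g_{21})$.

We first check that $p,q,r,s$ are nonzero. If $\mu\lambda=0$, the two cross gains are both zero or both nonzero. So the settings $(g_{12},g_{21})=(1,0)$ and $(0,1)$ have $\mu\lambda\ne0$, and hence

$$\det(g_{ij})=\mu\lambda\det H_1\det H_2\ne0.$$

By (1), these two determinants are $pr$ and $qs$.

Fix $\eta>0$. In each frame of three slots, source 1 sends two symbols $\alpha_1,\alpha_2$ and source 2 sends two symbols $\beta_1,\beta_2$. The last two columns below show the noiseless outputs divided by $\eta$. They arrive after the one-slot relay delay.

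| Slot | $(g_{12},g_{21})$ | Inputs | Destination 1 | Destination 2 |
|---|---|---|---|---|
| 1 | $(0,\eta)$ | $\alpha_1,\ \beta_1$ | $q\alpha_1$ | $\alpha_1+s\beta_1$ |
| 2 | $(\eta,0)$ | $\alpha_2,\ \beta_2$ | $p\alpha_2+\beta_2$ | $r\beta_2$ |
| 3 | $(\eta,\eta)$ | $\alpha_1,\ \beta_2$ | $(p+q)\alpha_1+\beta_2$ | $\alpha_1+(r+s)\beta_2$ |

Destination 1 solves for $\alpha_1,\beta_2,\alpha_2$ from slots 1, 3, 2 in that order. Destination 2 solves for $\beta_2,\alpha_1,\beta_1$ from slots 2, 3, 1. On the noisy outputs, these linear operations return each desired symbol plus Gaussian noise. That noise is i.i.d. across frames, and its variance does not depend on $P$.

Use $\lfloor(n-1)/3\rfloor$ frames, and encode each of the four symbol streams with its own Gaussian-channel code of power $P$. Each source then has energy at most $nP$. For $P\ge1$, relay $u$ has expected energy at most

$$\Big(\max_k\mu_k^2\Big)\,(2a_1^2+2a_2^2+1)\,nP,$$

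and similarly for $v$. The relay coefficients are proportional to $\eta$, so one sufficiently small $\eta$ meets both relay constraints for all $P\ge1$. This fixes finite sets $\mathcal U,\mathcal V$ independent of $P$.

Each stream carries $\frac12\log P-O(1)$ bits per frame. By the union bound, all four are decoded with vanishing error probability. Each user has two streams per three slots, so $R_1=R_2=\frac13\log P-O(1)$ is achievable. Therefore $\mathcal D\ge4/3$, and Theorem 1 is proved. ∎

## 4. A by-product: arbitrary linear relays

This section is not needed for Theorem 1. In [1] and [2], the coefficient alphabet and the relay block length are fixed before $P\to\infty$. Our converse uses only (2)–(4), so a normalization removes both restrictions. To my knowledge the following statement is new.

**Theorem 2.** *Assume (G). Let the relays send $X_u=UY_u$ and $X_v=VY_v$, where $U,V$ are arbitrary deterministic real $n\times n$ matrices that may depend on $n$ and $P$. Then every achievable rate pair satisfies (6), with $\kappa$ depending only on the channel gains. This holds even without causality or power constraints at the relays.*

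*For these schemes, and for time-varying AF schemes, the region of achievable DoF pairs $d_i=\lim_{P\to\infty}R_i/(\frac12\log P)$ is*

$$
\{(d_1,d_2):\ d_1,d_2\ge0,\quad 2d_1+d_2\le2,\quad d_1+2d_2\le2\}.
$$

*Proof.* Equations (2) and (3) hold for all $U,V$. Put

$$
K=I+UU^{\mathsf T}+VV^{\mathsf T},\qquad
\delta=\min\{1,c_1^2,c_2^2,e_1^2,e_2^2\}>0,\qquad
\gamma=\max_{i,j}\,(c_i^2a_j^2+e_i^2b_j^2).
$$

Then

$$\operatorname{Cov}(\tilde Z_i)=I+c_i^2UU^{\mathsf T}+e_i^2VV^{\mathsf T}\succeq\delta K.$$

By Cauchy–Schwarz, for every $x\in\mathbb R^n$,

$$
\|G_{ij}^{\mathsf T}x\|^2\le\gamma\big(\|U^{\mathsf T}x\|^2+\|V^{\mathsf T}x\|^2\big)\le\gamma\,x^{\mathsf T}Kx.
$$

Let both destinations multiply their received blocks by the invertible matrix $L=(\delta K)^{-1/2}$, which loses no information. The new channel matrices $LG_{ij}$ satisfy (3) and have norm at most $\sqrt{\gamma/\delta}$. The new noise vectors have covariance at least $I$. So (4) holds with $M=\sqrt{\gamma/\delta}$, and Section 3.2 gives (6).

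Thus every achievable DoF pair lies in the stated region, whose nonzero vertices are $(\frac23,\frac23)$, $(1,0)$ and $(0,1)$. Section 3.3 achieves the first. For the other two, silence one source and keep the relay setting of slot 1, whose direct gains $\eta q$ and $\eta s$ are nonzero. Time sharing gives the rest of the region. ∎

In particular, Theorem 2 contains the single-antenna real vector-linear result [2, Theorem 1].
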